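\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frq}{\mathfrak{q}}
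\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Volume and geometric genus of complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Enokizono \cite{E1}, \cite{E2} showed that on the minimal resolution of an isolated complete intersection surface singularity, the number $-K^2$ is bounded by an explicit multiple of the geometric genus. For hypersurfaces the multiple is $6$. His arguments go through slope inequalities for fibred surfaces. The purpose of this paper is to prove bounds of this kind in every dimension, and in particular to determine the best constant for hypersurfaces. They come from a lower bound for the colength of an arbitrary ideal, which we obtain by counting leading terms.

We start by recalling the invariants. Let $x\in X\subseteq \CC^{n+r}$ be an isolated complete intersection singularity of dimension $n\ge 2$, and let $\pi:X'\to X$ be a resolution. The \emph{plurigenera} of Kn\"oller \cite{Kn} are the integers
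\[
\gamma_m(X,x)\ =\ \dim_{\CC}\big(\omega_X^{\otimes m}/\pi_*\omega_{X'}^{\otimes m}\big)_x .
\]
The first of them is the geometric genus $p_g(X,x)$, and their growth is measured by the \emph{volume}
\[
\vol(X,x)\ =\ \limsup_{m\to\infty}\ \frac{\gamma_m(X,x)}{m^n/n!}
\]
(cf.\ \cite{Is}, \cite{Fu}). On a surface, this is the number $-K^2$ mentioned above.\footnote{The logarithmic volume of Wahl \cite{Wa} and Fulger \cite{Fu} is at most $\vol(X,x)$, so our upper bounds hold for it as well.} The problem is to decide how large the volume can be in terms of $p_g$.

\begin{theoremalpha}\label{A}
Every isolated complete intersection singularity of dimension $n\ge2$ in $\CC^{n+r}$ satisfies
\[
r\cdot \vol(X,x)\ \le\ (n+r)!\cdot p_g(X,x).
\]
In particular, for an isolated hypersurface singularity one has
\[
\vol(X,x)\ \le\ (n+1)!\cdot p_g(X,x),
\]
and here the constant $(n+1)!$ is optimal for every $n$.
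\end{theoremalpha}

\noindent When $n=2$ this follows from the results of Enokizono. To our knowledge it is new for $n\ge 3$. The theorem settles the problem for hypersurfaces. We do not determine the best constant when $r\ge 2$; a candidate is proposed in \S\ref{Questions}.

The constant $(n+1)!$ also appears in the inequality $(n+1)!\,p_g<\mu$ for the Milnor number of a hypersurface, which was asked for by Durfee and K.~Saito. For this see Liu--Yau--Zhang \cite{LYZ} and the recent work of Du and others cited there. That inequality bounds $p_g$ from above, whereas Theorem \ref{A} bounds it from below. One may view the theorem as a local counterpart of the Severi inequalities for varieties with birational Albanese map, studied by Barja--Pardini--Stoppino \cite{BPS} and proved in sharp form for surfaces by Du--Ling \cite{DL}.

The genus $p_g$ is the colength of an ideal whose multiplicity dominates the volume. A classical theorem of Lech \cite{Le} states that $e(I)\le n!\,e(R)\,\ell(R/I)$ for an ideal $I$ of finite colength in a local ring $R$ of dimension $n$, but this involves the multiplicity of $R$. We prove a variant in which discrepancies appear instead.

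\begin{theoremalpha}\label{B}
Let $R=\OO_{X,x}$ be as above, allowing the smooth case $r=0$. Let $I\subsetneq R$ be an ideal of finite colength, and choose $\pi$, an isomorphism away from $x$, so that $I\cdot\OO_{X'}=\OO_{X'}(-Z)$ for a divisor $Z$. Then
\[
(n+r)!\cdot \ell(R/I)\ \ge\ (r+1)\cdot e(I)\ +\ \big(K_{X'/X}\cdot(-Z)^{n-1}\big).
\]
\end{theoremalpha}

\noindent At a smooth point the last term is positive, so this sharpens Lech's inequality. Other refinements were given by Hanes \cite{Ha} and by Huneke--Smirnov--Validashti \cite{HSV}; see Example \ref{Compare}.

After cutting by general elements of $I$, Theorem \ref{B} becomes a statement about curves. If $\OO$ is the local ring of a reduced curve with normalization $\tO$, write $\delta=\dim\tO/\OO$ and $\deg I=\dim \tO/I\tO$.

\begin{theoremalpha}\label{C}
Let $\OO=\KK[[x_1,\dots,x_N]]/(g_1,\dots,g_{N-1})$ be a reduced complete intersection curve singularity over an algebraically closed field $\KK$, where $N\ge2$. Then for every ideal $I\subseteq\OO$ of finite colength,
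\[
N!\cdot\ell(\OO/I)\ \ge\ N\cdot\deg I\ -\ 2\delta .
\]
\end{theoremalpha}

\noindent The elementary bound $\ell(\OO/I)\ge\deg I-\delta$ says nothing unless $\deg I>\delta$. Theorem \ref{C} gives information as soon as $\deg I>2\delta/N$, which is the range needed for Theorem \ref{A}.

The proof takes place in characteristic $p$. Replacing $I$ by a Frobenius power in the ambient ring multiplies its colength by $q^N$ and thickens the curve. We expand functions on the thickened curve in powers of the $g_i$, and count according to the leading exponent. This way of computing a dimension is that of Okounkov \cite{Ok}, in the form developed by Lazarsfeld and Musta\c t\u a \cite[\S1.1]{LM}, except that our leading coefficients are functions on a curve. The exponents that matter fill a simplex with $N$ vertices. The point is that the $N$ cyclic rotations of any such exponent add up to one and the same vector, and there the leading coefficient is controlled by the conductor. Frobenius powers were used earlier to study Lech's inequality in \cite{Ha}, and reduction modulo $p$ is also central in \cite{LYZ}.

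The paper is organized as follows. In \S\ref{Leading} we set up the leading coefficients. Theorem \ref{C} is proved in \S\ref{Curves}, and the inequalities of Theorems \ref{B} and \ref{A} are deduced from it in \S\ref{Higher}. Section \ref{Examples} contains examples, including the optimality statement of Theorem \ref{A}. We end in \S\ref{Questions} with two questions.

\setcounter{section}{-1}
\section{Notation and Conventions}

\noindent (0.1) We write $\ell(M)$ for the length of a module, and $e(I)$ for the Hilbert--Samuel multiplicity of an ideal of finite colength. Throughout, $\KK$ is an algebraically closed field, $N\ge 2$, and $S=\KK[[x_1,\dots,x_N]]$, with maximal ideal $\frm$. We put $d=N-1$.

\medskip
\noindent (0.2) Let $\OO$ be a reduced one-dimensional quotient of $S$. Its normalization $\tO$ is a finite product of rings $\KK[[t]]$, and $\delta=\ell(\tO/\OO)$ is finite. For ideals $\fra,\fra'\subseteq\OO$ of finite colength one has
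\[
\deg(\fra\fra')=\deg\fra+\deg\fra',\qquad \fra\subseteq\fra'\ \Longrightarrow\ \deg\fra\ge\deg\fra'.
\]
If $u\in\OO$ is a non-zerodivisor, then $\deg u:=\deg(u\OO)$ equals $\ell(\OO/u\OO)$. Since $\ell(\tO/\fra)=\delta+\ell(\OO/\fra)$, we also have
\begin{equation}\label{RR}
\ell(\OO/\fra)\ \ge\ \deg\fra-\delta .
\end{equation}

\medskip
\noindent (0.3) The \emph{conductor} $\frc$ is the largest ideal of $\tO$ contained in $\OO$. Suppose that the curve is Gorenstein, for instance a complete intersection. Then $\ell(\tO/\frc)=2\delta$. Moreover a generator of the dualizing module, viewed as a meromorphic form on the normalization, has polar divisor equal to the divisor of $\frc$, and has no zeros over the singular point. See \cite[Ch.~IV, \S3]{Se} and \cite[Ch.~VIII]{AK}.

\medskip
\noindent (0.4) Isolated complete intersection singularities are algebraizable, so we take $X$ to be an affine complex variety, smooth away from $x$, which we shrink around $x$ when convenient. Resolutions are projective, and are isomorphisms away from $x$. If $I\cdot\OO_{X'}=\OO_{X'}(-Z)$ for an ideal $I$ cosupported at $x$, and if $D=\sum a_EE$ is an exceptional divisor, then by definition
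\[
\big(D\cdot(-Z)^{n-1}\big)\ =\ \sum a_E\,\big(\OO_E(-Z)^{n-1}\big).
\]
With this notation $e(I)=\big(Z\cdot(-Z)^{n-1}\big)$; see \cite[\S1.6.B]{PAG}.

\section{Leading Coefficients along a Complete Intersection}\label{Leading}

In this section we attach to each ideal on a thickened curve a family of ideals on the curve itself. Fix a regular sequence $g_1,\dots,g_d\in\frm$ and an integer $q\ge1$, and put
\[
\OO=S/(g_1,\dots,g_d),\qquad A=S/(g_1^q,\dots,g_d^q),\qquad Q=\{0,\dots,q-1\}^d .
\]

\subsection{The filtration}
Order $\NN^d$ lexicographically. For $\alpha\in Q$, let $A_{\ge\alpha}$ be the ideal of $A$ generated by the monomials $g^\beta=g_1^{\beta_1}\cdots g_d^{\beta_d}$ with $\beta\ge\alpha$, and define $A_{>\alpha}$ similarly. Note that $g^\beta=0$ in $A$ when $\beta\notin Q$.

\begin{lemma}
For $\alpha\in Q$, multiplication by $g^\alpha$ gives an isomorphism
$\OO\to A_{\ge\alpha}/A_{>\alpha}$.
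\end{lemma}

\begin{proof}
The corresponding statement for the variables $T_i$ in $\KK[[T_1,\dots,T_d]]$, with $\KK$ in place of $\OO$, is clear. Since the $g_i$ form a regular sequence, the homomorphism $\KK[[T_1,\dots,T_d]]\to S$ sending $T_i$ to $g_i$ is flat. The lemma follows upon tensoring with $S$.
\end{proof}

Thus every $h\in A_{\ge\alpha}$ has a well-defined coefficient $[h]_\alpha\in\OO$. The lexicographic order is compatible with addition. Therefore, if $h\in A_{\ge\alpha}$, $h'\in A_{\ge\beta}$ and $\alpha+\beta\in Q$, then
\begin{equation}\label{Mult}
hh'\in A_{\ge\alpha+\beta}\qquad\text{and}\qquad [hh']_{\alpha+\beta}=[h]_\alpha\cdot[h']_\beta .
\end{equation}

\subsection{Ideals of leading coefficients}

\begin{definition}
Given an ideal $\fra\subseteq A$ and $\alpha\in Q$, put
\[
\fra_\alpha\ =\ \big\{\,[h]_\alpha\ \big|\ h\in\fra\cap A_{\ge\alpha}\,\big\}.
\]
This is an ideal of $\OO$.
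\end{definition}

\begin{lemma}\label{Props}
Let $\fra,\fra'\subseteq A$ be ideals.
\begin{enumerate}
\item[(i).] One has $\ell(A/\fra)=\sum_{\alpha\in Q}\ell(\OO/\fra_\alpha)$.
\item[(ii).] If $\alpha,\beta$ and $\alpha+\beta$ lie in $Q$, then $\fra_\alpha\cdot\fra'_\beta\subseteq(\fra\fra')_{\alpha+\beta}$.
\item[(iii).] If the image of $u\in A$ in $\OO$ is a non-zerodivisor, then $(uA)_\alpha=u\OO$ for every $\alpha\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The images of the $A_{\ge\alpha}$ filter $A/\fra$ with successive quotients $\OO/\fra_\alpha$, which gives (i). Statement (ii) follows from \eqref{Mult}.

In (iii), the inclusion $u\OO\subseteq(uA)_\alpha$ is clear. Conversely, suppose that $uh\in A_{\ge\alpha}$ with $h\ne0$, and let $\beta\in Q$ be maximal such that $h\in A_{\ge\beta}$. Then $[h]_\beta\neq0$, so $[uh]_\beta=u\cdot[h]_\beta\ne0$. This forces $\beta\ge\alpha$. Hence $h\in A_{\ge\alpha}$, and $[uh]_\alpha=u\cdot[h]_\alpha\in u\OO$.
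\end{proof}

\section{Colengths on Complete Intersection Curves}\label{Curves}

This section is devoted to Theorem \ref{C}. It is convenient to prove first a statement that does not mention the normalization.

\begin{proposition}\label{Key}
Let $\OO=S/(g_1,\dots,g_d)$ be a reduced complete intersection curve, and let $I\subseteq\OO$ be an ideal of finite colength. Suppose that $a,c\in\OO$ are non-zerodivisors with $c\cdot I^N\subseteq a\OO$. Then
\[
N!\cdot\ell(\OO/I)\ \ge\ \ell(\OO/a\OO)-\ell(\OO/c\OO).
\]
\end{proposition}

We denote by $J\subseteq S$ the inverse image of $I$, and we lift $a$ and $c$ to $S$. The hypothesis then reads
\begin{equation}\label{Hyp}
c\cdot J^N\ \subseteq\ (a,g_1,\dots,g_d).
\end{equation}

\subsection{Positive characteristic}

\begin{proof}[Proof of Proposition \ref{Key} in characteristic $p>0$]
Let $q$ be a power of $p$, and keep the notation of \S\ref{Leading}. Let $J^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $J$, and put $\fra=J^{[q]}A$. The $q$-th power map of $S$ is flat, $\ell(S/\frm^{[q]})=q^N$, and $J^{[q]}$ contains each $g_i^q$. Consequently
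\begin{equation}\label{Frob}
\ell(A/\fra)\ =\ \ell(S/J^{[q]})\ =\ q^N\cdot\ell(\OO/I).
\end{equation}
In particular each $\fra_\alpha$ has finite colength, by Lemma \ref{Props} (i). Applying the $q$-th power map to \eqref{Hyp}, we find that
\[
c^q\cdot\fra^N\ \subseteq\ a^qA .
\]

Let $\tau=(q-1,\dots,q-1)\in Q$, and suppose that $\alpha^{(1)},\dots,\alpha^{(N)}\in\NN^d$ have sum $\tau$. All the partial sums lie in $Q$, so parts (ii) and (iii) of Lemma \ref{Props} give
\[
c^q\cdot\fra_{\alpha^{(1)}}\cdots\fra_{\alpha^{(N)}}\ \subseteq\ (c^q\fra^N)_\tau\ \subseteq\ (a^qA)_\tau\ =\ a^q\OO .
\]
Write $b=\deg a-\deg c=\ell(\OO/a\OO)-\ell(\OO/c\OO)$. Taking degrees, we obtain
\begin{equation}\label{Sum}
\sum_{j=1}^N\deg\fra_{\alpha^{(j)}}\ \ge\ q\,b .
\end{equation}

Now consider the simplex
\[
\Delta\ =\ \big\{\alpha\in\NN^d\ \big|\ \alpha_1+\dots+\alpha_d\le q-1\big\}\ \subseteq\ Q .
\]
Adjoining the coordinate $\alpha_0=q-1-(\alpha_1+\dots+\alpha_d)$ identifies $\Delta$ with the set of $N$-tuples $(\alpha_0,\dots,\alpha_d)$ of non-negative integers with sum $q-1$. Let $\sigma:\Delta\to\Delta$ be the bijection that permutes these $N$ coordinates cyclically. As $j$ runs from $1$ to $N$, each $\alpha_i$ occurs exactly once in any given coordinate of $\sigma^j(\alpha)$. Hence
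\[
\sigma(\alpha)+\sigma^2(\alpha)+\dots+\sigma^N(\alpha)\ =\ \tau\qquad\text{for all }\alpha\in\Delta .
\]
Apply \eqref{Sum} with $\alpha^{(j)}=\sigma^j(\alpha)$, and sum over $\alpha\in\Delta$. This yields
\[
N\cdot\sum_{\alpha\in\Delta}\deg\fra_\alpha\ \ge\ q\,b\cdot\#\Delta .
\]
Combining this with \eqref{Frob}, Lemma \ref{Props} (i) and \eqref{RR}, we arrive at
\[
q^N\cdot\ell(\OO/I)\ \ge\ \sum_{\alpha\in\Delta}\ell(\OO/\fra_\alpha)\ \ge\ \binom{q+N-2}{N-1}\cdot\Big(\frac{q\,b}{N}-\delta\Big).
\]
It remains to divide by $q^N$ and let $q\to\infty$.
\end{proof}

\subsection{Characteristic zero}
The statement involves only finitely many Taylor coefficients, so it is enough to reduce modulo a single suitable prime.

\begin{proof}[Proof of Proposition \ref{Key} in characteristic $0$]
We may assume that $a\in\frm$, since otherwise there is nothing to prove. Write $(g)=(g_1,\dots,g_d)$ and $J=(g)+(h_1,\dots,h_k)$, and consider the ideals
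\begin{gather*}
\frq_1=J,\qquad \frq_2=(g)+(a),\qquad \frq_3=(g)+(c),\qquad \frq_4=\frq_2+cJ^N,\\
\frq_5=(g)+\big(\text{the $d\times d$ minors of }(\partial g_i/\partial x_j)\big).
\end{gather*}
They all have finite colength, the last one because $\OO$ is reduced. Condition \eqref{Hyp} says that $\frq_2$ and $\frq_4$ have the same colength. Fix $s\ge1$ such that every $\frq_i$ contains $\frm^s$.

By Nakayama's lemma, an ideal $\frq$ contains $\frm^s$ if and only if
\[
\ell\big(S/(\frq+\frm^s)\big)\ =\ \ell\big(S/(\frq+\frm^{s+1})\big),
\]
and then this number is the colength of $\frq$. For $\frq=\frq_i$, both sides are dimensions of cokernels of finite matrices. The entries of these matrices are given by universal integer polynomials in the Taylor coefficients of degree $\le s+1$ of the series $g_j,h_j,a,c$. Let $D\subseteq\KK$ be the subring generated by those coefficients and by the inverses of all the non-zero minors of the matrices. As $D$ is a finitely generated ring, it admits a homomorphism to $\overline{\mathbf F}_p$ for some prime $p$. This homomorphism preserves the ranks of all the matrices.

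Truncate $g_j,h_j,a,c$ after degree $s+1$, and take their images over $\overline{\mathbf F}_p$. The five ideals formed from the new data have the same colengths as before. The finite colength of $\frq_2$ shows that $g_1,\dots,g_d,a$ is still a regular sequence, and that of $\frq_3$ shows that $c$ is a non-zerodivisor on the new curve. Because of $\frq_5$, this curve is generically reduced by the Jacobian criterion. Being Cohen--Macaulay, it is reduced. Finally, \eqref{Hyp} continues to hold, since $\frq_2\subseteq\frq_4$ have equal colengths. So the case already proved applies, and the three lengths in its conclusion are the original ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A general $\KK$-linear combination $u$ of generators of $I$ has minimal order on every branch, so that $I\tO=u\tO$. Let $c$ generate the conductor as an ideal of $\tO$. Then $c\in\OO$ is a non-zerodivisor, and
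\[
c\cdot I^N\ \subseteq\ u^Nc\,\tO\ \subseteq\ u^N\OO .
\]
Now apply Proposition \ref{Key} with $a=u^N$. By (0.2) and (0.3), one has $\ell(\OO/a\OO)=N\deg I$ and $\ell(\OO/c\OO)=2\delta$.
\end{proof}

\section{Singularities of Higher Dimension}\label{Higher}

We return to the setting of the Introduction, and put $N=n+r$. Observe that $X$ is normal and Gorenstein, so that $K_{X'/X}$ is an integral exceptional divisor.

\subsection{Arbitrary ideals}
Let $I$ and $Z$ be as in Theorem \ref{B}. Take general linear combinations $h_1,\dots,h_{n-1}$ of a set of generators of $I$, and let $C\subseteq X$ be the subscheme that they define.

\begin{lemma}\label{Slice}
The germ $(C,x)$ is a reduced complete intersection curve in $\CC^N$. It satisfies
\[
\deg\,(I\cdot\OO_{C,x})=e(I),\qquad 2\,\delta(C,x)=(n-1)\,e(I)-\big(K_{X'/X}\cdot(-Z)^{n-1}\big).
\]
\end{lemma}

\begin{proof}
Write $\operatorname{div}(\pi^*h_i)=Z+H_i$. The $H_i$ are general members of a basepoint-free linear series in $\OO_{X'}(-Z)$. By Bertini's theorem they meet transversely along a smooth curve $C'$, possibly disconnected, which has finite intersection with the exceptional locus. For every exceptional divisor $D$ we then have
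\begin{equation}\label{Deg}
\deg\big(D|_{C'}\big)\ =\ \big(D\cdot(-Z)^{n-1}\big).
\end{equation}
Away from $x$, the map $\pi$ identifies $C'$ with $C$. Hence $C$ is a complete intersection curve that is smooth away from $x$. It is therefore reduced, and the finite birational map $C'\to C$ is its normalization. The first formula now follows from (0.4) by taking $D=Z$ in \eqref{Deg}.

For the second, let $\eta$ be a generator of $\omega_X$ near $x$. By adjunction, $\omega_C$ is generated by the Poincar\'e residue of $\eta/(h_1\cdots h_{n-1})$. The pull-back of this last form to $X'$ has divisor
\[
K_{X'/X}-(n-1)Z-(H_1+\dots+H_{n-1}).
\]
Its residue along $C'$ therefore has divisor $\big(K_{X'/X}-(n-1)Z\big)|_{C'}$. By (0.3) this has degree $-2\delta$, and we conclude by \eqref{Deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\OO$ be the completion of $\OO_{C,x}$. Since the $h_i$ lie in $I$, we have $\ell(\OO/I\OO)=\ell(R/I)$. Theorem \ref{C} and Lemma \ref{Slice} give
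\[
N!\cdot\ell(R/I)\ \ge\ N\,e(I)-(n-1)\,e(I)+\big(K_{X'/X}\cdot(-Z)^{n-1}\big),
\]
and $N-(n-1)=r+1$.
\end{proof}

\subsection{Plurigenera and volume}
Consider the ideals
\[
\frb_m\ =\ \big(\pi_*\OO_{X'}(mK_{X'/X})\big)_x\ \subseteq\ R .
\]
They do not depend on the resolution, and $\gamma_m(X,x)=\ell(R/\frb_m)$. Writing $\frb=\frb_1$, one has $\frb^m\subseteq\frb_m$. We prove a little more than the inequality in Theorem \ref{A}.

\begin{theorem}\label{Pluri}
For every $m\ge1$,
\[
r\cdot\gamma_m(X,x)\ \le\ \binom{m+n-1}{n}\cdot(n+r)!\cdot p_g(X,x).
\]
Consequently $r\cdot\vol(X,x)\le(n+r)!\cdot p_g(X,x)$.
\end{theorem}

\begin{proof}
If $p_g=0$ then $\frb=R$, and all the $\gamma_m$ vanish. Otherwise, choose $\pi$ so that $\frb\cdot\OO_{X'}=\OO_{X'}(-Z)$. By the definition of $\frb$, this sheaf is contained in $\OO_{X'}(K_{X'/X})$. In other words, $K_{X'/X}+Z$ is effective. Since $\OO_{X'}(-Z)$ is globally generated, it follows that
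\[
\big(K_{X'/X}\cdot(-Z)^{n-1}\big)\ \ge\ -\big(Z\cdot(-Z)^{n-1}\big)\ =\ -e(\frb).
\]
Theorem \ref{B}, applied to $I=\frb$, now shows that
\begin{equation}\label{Adj}
r\cdot e(\frb)\ \le\ (n+r)!\cdot p_g(X,x).
\end{equation}

Let $\frq\subseteq\frb$ be generated by $n$ general elements. Then $\frq$ is a parameter ideal with $e(\frq)=e(\frb)$. As $R$ is Cohen--Macaulay, the associated graded ring of $\frq$ is a polynomial ring in $n$ variables over $R/\frq$, and $\ell(R/\frq)=e(\frq)$; see \cite[Chapters 8 and 11]{HS}. From $\frq^m\subseteq\frb_m$ we get
\[
\gamma_m(X,x)\ \le\ \ell(R/\frq^m)\ =\ \binom{m+n-1}{n}\cdot e(\frb).
\]
Together with \eqref{Adj}, this proves the first assertion. The second follows by letting $m\to\infty$.
\end{proof}

\section{Examples}\label{Examples}

\begin{example}\textbf{(Cones over hypersurfaces.)}
Let $X\subseteq\CC^{n+1}$ be the cone over a smooth hypersurface of degree $k>n$ in $\PP^n$. Blowing up the vertex $x$ gives a resolution with exceptional divisor $E$, and $K_{X'/X}=-(k-n)E$. Hence $\frb_m=\frm_x^{m(k-n)}$, and
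\[
p_g(X,x)=\binom{k}{n+1},\qquad \vol(X,x)=k\,(k-n)^n .
\]
The ratio $\vol/p_g$ tends to $(n+1)!$ as $k\to\infty$. This completes the proof of Theorem \ref{A}.
\end{example}

\begin{example}\textbf{(Powers of the maximal ideal.)}
Let $R$ be regular of dimension $N$, and take $I=\frm_x^k$. Theorem \ref{B} becomes
\[
k(k+1)\cdots(k+N-1)\ \ge\ k^N+(N-1)\,k^{N-1}.
\]
This is also Theorem \ref{C} for the curve cut out by $N-1$ general forms of degree $k$. Letting $k\to\infty$ shows that the factor $N!$ in Theorem \ref{C} cannot be lowered for any $N$.
\end{example}

\begin{example}\textbf{(Smooth surfaces.)}
Let $R$ be regular of dimension two, and let $m_i$ be the multiplicities of $I$ at its base points, including the infinitely near ones. Then $e(I)=\sum m_i^2$ and $\big(K_{X'/X}\cdot(-Z)\big)=\sum m_i$. So Theorem \ref{B} says that $\ell(R/I)\ge\sum m_i(m_i+1)/2$. For integrally closed $I$ this is an equality, by the Hoskin--Deligne formula \cite[\S14.5]{HS}.
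\end{example}

\begin{example}\label{Compare}\textbf{(The size of the correction.)}
For a regular local ring of dimension $N\ge4$, it is shown in \cite{HSV} that $N!\,\ell(R/I)\ge e(\frm_x I)$. Take $I=(x_1,\dots,x_{N-1},x_N^k)$. Then $e(I)=k$ and $e(\frm_x I)=k+2^N-1$. On the other hand, the curve $C$ of Lemma \ref{Slice} is smooth, so that $\big(K_{X'/X}\cdot(-Z)^{N-1}\big)=(N-1)k$. Thus the correction to Lech's inequality in Theorem \ref{B} grows linearly with $k$, while $e(\frm_xI)-e(I)$ stays bounded.
\end{example}

\section{Questions and Open Problems}\label{Questions}

Consider the cone over a smooth complete intersection of $r$ hypersurfaces of degree $k\gg0$ in $\PP^{N-1}$, where $N=n+r$. Its volume is $k^r(rk-N+1)^n$. By \cite{KN}, its genus is asymptotic to $k^N\,r!\,S(N,r)/N!$, where $S(N,r)$ is the Stirling number of the second kind. This suggests:

\begin{question}
Does every isolated complete intersection singularity of dimension $n$ in $\CC^{n+r}$ satisfy
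\[
\vol(X,x)\ \le\ \frac{r^n\,(n+r)!}{r!\,S(n+r,r)}\cdot p_g(X,x)\ ?
\]
\end{question}

\noindent For $r=1$ this is Theorem \ref{A}. For $n=2$ the constant is $24r/(3r+1)$, and this is the case treated in \cite{E2}. When $r$ is fixed and $n\to\infty$, the constant is asymptotic to $(n+r)!/r^r$. So Theorem \ref{A} has the correct order of growth in $n$ in each codimension, and exceeds the proposed bound by a factor tending to $r^{r-1}$.

The hypersurface cones also suggest a sharper form of Theorem \ref{Pluri}, which we are unable to prove.

\begin{question}
Is it true that
\[
\gamma_m(X,x)\ \le\ \big(m^{n+1}-(m-1)^{n+1}\big)\cdot p_g(X,x)
\]
for every isolated hypersurface singularity of dimension $n$ and every $m\ge 1$?
\end{question}

\end{document}
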